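\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\w}{\wedge}
\newcommand{\ip}{\mathbin{\lrcorner}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Solutions to the heterotic $\mathrm{G}_2$-system\\ with arbitrary fundamental group}
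\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finitely presented group is the fundamental group of a closed $7$-manifold carrying a solution to the heterotic $\rG_2$-system. The solutions have zero cosmological constant, exact Lee form, gauge group $\SU(2)\times\SU(2)$, positive $\alpha'$ and a $\rG_2$-instanton on the tangent bundle. They live on $\SO(3)$-bundles over anti-self-dual $4$-manifolds, where the connection ansatz of del Barco, Fowdar and Moreno turns the Bianchi identity into an equation for the $Q$-curvature of the base. We solve this equation by displacing anti-self-dual connections of large charge. We also obtain simply connected solutions with unbounded second Betti number in dimensions $7$ and $8$.
\end{abstract}

\section{Introduction}

The heterotic $\rG_2$-system describes supersymmetric compactifications of heterotic supergravity from ten to three dimensions \cite{FIUV,dlOLS,CGT}. It generalises the torsion free condition for a $\rG_2$-structure by allowing a $3$-form flux, which is sourced by instantons. A closed manifold with a torsion free $\rG_2$-structure is Ricci-flat, so its fundamental group is virtually abelian. A basic question is which groups can occur once the flux is turned on. The aim of this paper is to show that all finitely presented groups do. We begin by stating the equations.

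Let $\varphi$ be a $\rG_2$-structure on a $7$-manifold $M$, with dual $4$-form $\psi=\star\varphi$. Let $A$ be a metric connection on a Euclidean vector bundle over $M$, let $\nabla$ be a metric connection on $TM$, and let $\alpha'>0$. We call $(\varphi,A,\nabla)$ a solution to the \emph{heterotic $\rG_2$-system} if
\begin{gather}
d\psi=4\tau_1\w\psi\quad\text{with $\tau_1$ exact},\label{het1}\\
F_A\w\psi=0,\qquad R_\nabla\w\psi=0,\label{het2}\\
dT_\varphi=\frac{\alpha'}{4}\big(\tr(F_A\w F_A)-\tr(R_\nabla\w R_\nabla)\big).\label{het3}
\end{gather}
Here $T_\varphi$ is the torsion $3$-form \eqref{eq:T}, and $\tr$ is the trace of real endomorphisms. The cosmological constant of the $3$-dimensional spacetime vanishes exactly when $\tau_0=\frac17\star(d\varphi\w\varphi)$ does, and in this case we speak of a \emph{Minkowski solution}. Minkowski solutions are the solutions to the $\rG_2$-Hull-Strominger system as formulated in \cite{FGM}. In \cite{dSGLS,dBFM} the right hand side of \eqref{het3} is allowed to come from any principal bundle and any non-degenerate invariant pairing. Our solutions are in particular solutions in that weaker sense.

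Compact solutions with $T_\varphi\neq0$, in one or the other sense, are known on nilmanifolds \cite{FIUV,MRV,dBFM}, on torus bundles over K3 surfaces and K3 orbifolds \cite{CGT,FGM}, and on some $3$-Sasakian and $3$-$(\alpha,\delta)$-Sasakian manifolds \cite{II,dlOG,GS,dBFM}. Very recently, a general existence theorem near torsion free $\rG_2$-structures was proved in \cite{CGMT}. For the Hull-Strominger system in dimension six, there are solutions on quotients of $\mathrm{SL}(2,\C)$ \cite{FY}, and Fei, Huang and Picard found infinitely many topological types fibring over Riemann surfaces \cite{FHP}. In each of these constructions the fundamental group is of a special kind. By contrast, every finitely presented group is realised by a complex threefold \cite{Tau92} and by a symplectic Calabi-Yau $6$-manifold \cite{FP}. As far as we know, the realisation problem was open for every version of the heterotic $\rG_2$-system. Our main result settles it:

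\begin{teo}\label{teo:groups}
Let $\Gamma$ be a finitely presented group. For every sufficiently large integer $b$, there is a closed $7$-manifold $M$ with $\pi_1(M)\cong\Gamma$ and $b_2(M)=b$ which carries a Minkowski solution to \eqref{het1}-\eqref{het3} with gauge group $\SU(2)\times\SU(2)$ and nowhere vanishing torsion. If $\Gamma$ is trivial, every $b\geq5$ occurs.
\end{teo}

Throughout, $\SU(2)\times\SU(2)=\Spin(4)$ acts through its vector representation $\R^4$. Theorem \ref{teo:groups} follows by applying the next result to the anti-self-dual metrics of Taubes \cite{Tau92} and of LeBrun and Maskit \cite{LM}. For a closed oriented $4$-manifold $B$ with Euler characteristic $\chi$ and signature $\sigma$, we put $\nu(B):=2\chi+3\sigma$.

\begin{teo}\label{teo:asd}
Let $B$ be a closed oriented $4$-manifold with $\nu(B)\neq0$, and let $h_0$ be an anti-self-dual metric on $B$ with scalar curvature $s_0$. Let $t\in\R\setminus[0,1]$ satisfy $t\,\nu(B)\in2\Z$ and $(1-t)s_0>0$. Then the $\SO(3)$-frame bundle of $\Lambda^2_+B$ carries a solution to \eqref{het1}-\eqref{het3} with gauge group $\SU(2)\times\SU(2)$, nowhere vanishing torsion, and
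\[
\tau_0=\frac67(2-t),\qquad \alpha'=\frac{2}{t(t-1)}.
\]
In particular, if $s_0<0$ then $t=2$ gives a Minkowski solution.
\end{teo}

Any other positive value of $\alpha'$ is obtained by rescaling $\varphi$. Taking $t=4$ shows that the manifolds in Theorem \ref{teo:groups} also carry anti-de Sitter solutions.

The starting point of the proof is the idea of del Barco, Fowdar and Moreno \cite{dBFM}. On a $7$-manifold with an $\SO(4)$-structure, they regard the three vertical $1$-forms as a connection on a trivial bundle, and they choose the structure constants of the gauge group so that it becomes a $\rG_2$-instanton. This connection absorbs the vertical part of $dT_\varphi$. In their examples the remainder is a constant multiple of the horizontal volume form, which they cancel with a homogeneous instanton on the base. Related instantons appear in \cite{dlOG,GS}. Warped $\rG_2$-structures over a hyperk\"ahler base were used in \cite{CGT}, and $\SO(3)$-bundles over anti-self-dual $4$-manifolds arise in the study of backgrounds with closed torsion \cite{Pap}.

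We add two ingredients. The first is that the ansatz works over any anti-self-dual $4$-manifold with nowhere vanishing scalar curvature, provided that the base is warped by its scalar curvature. The remainder is then a constant multiple of Branson's $Q$-curvature, see Proposition \ref{pro:bianchi}. The second is a way of cancelling a remainder which is not constant. In Theorem \ref{teo:flex} we show that, on any closed oriented Riemannian $4$-manifold, every exact $4$-form is the difference of the Chern-Weil forms of two anti-self-dual $\SU(2)$-connections, up to an error which a $C^2$-small conformal change removes. The proof is a variant of Taubes' grafting construction \cite{Tau84}.

A circle lift, in the spirit of \cite{FIUV} and \cite[\S4]{dBFM}, gives a result in dimension eight as well. The corresponding system is recalled in Section \ref{sec:spin7}.

\begin{teo}\label{teo:spin7}
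For every $b\geq4$, there is a closed simply connected $8$-manifold with $b_2=b$ which carries a solution to the heterotic $\Spin(7)$-system with gauge group $\SU(2)\times\SU(2)$.
\end{teo}

We point out that, as in \cite{CGT,FGM}, the connection $\nabla$ is one of the unknowns. It is not the Hull connection, and the fibres of our Minkowski solutions have size comparable to $\sqrt{\alpha'}$. Our results concern exact solutions of \eqref{het1}-\eqref{het3}, and we make no claim about higher order corrections in string theory.

The paper is organised as follows. Section \ref{sec:prelim} fixes conventions and states the results that we quote. In Section \ref{sec:ansatz} we reduce the system to an equation on the base, and in Section \ref{sec:inst} we construct the anti-self-dual connections needed to solve it. The three theorems above are proved in Section \ref{sec:sol}.

\section{Preliminaries}\label{sec:prelim}

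All manifolds are smooth and connected. General references for this section are \cite{Bry,Besse,DK}.

\subsection{Background on \texorpdfstring{$\rG_2$}{G2}-structures}

A $\rG_2$-structure $\varphi$ determines a metric and an orientation through $6g_\varphi(X,Y)\vol_\varphi=(X\ip\varphi)\w(Y\ip\varphi)\w\varphi$. Its torsion forms $\tau_0\in C^\infty(M)$, $\tau_1\in\Lambda^1$, $\tau_2\in\Lambda^2_{14}$ and $\tau_3\in\Lambda^3_{27}$ are given by
\[
d\varphi=\tau_0\psi+3\tau_1\w\varphi+\star\tau_3,\qquad d\psi=4\tau_1\w\psi+\tau_2\w\varphi,
\]
where $\Lambda^2_{14}=\{\beta\in\Lambda^2\mid\beta\w\psi=0\}\cong\mathfrak g_2$. A connection whose curvature lies in $\Lambda^2_{14}$ is a \emph{$\rG_2$-instanton}. When $\tau_2=0$, there is a unique connection $\nabla^c$ with skew-symmetric torsion which preserves $\varphi$ \cite{FI}. Its torsion is
\begin{equation}\label{eq:T}
T_\varphi=\frac76\tau_0\,\varphi-\star(d\varphi-4\tau_1\w\varphi).
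\end{equation}

\subsection{Background on anti-self-dual \texorpdfstring{$4$}{4}-manifolds}

Let $(B,h)$ be a closed oriented Riemannian $4$-manifold with Hodge star $*$, scalar curvature $s$ and traceless Ricci tensor $\mathrm{Ric}_0$. We write $\Delta=\dv\operatorname{grad}$. The \emph{$Q$-curvature} and the \emph{Paneitz operator} are
\begin{equation}\label{eq:Q}
Q_h=-\frac16\Delta s+\frac{s^2}{24}-\frac12|\mathrm{Ric}_0|^2,\qquad
P_hw=\Delta^2w-\dv\Big(\big(\tfrac23s-2\,\mathrm{Ric}\big)\operatorname{grad}w\Big).
\end{equation}
The operator $P_h$ is elliptic and self-adjoint, and it annihilates constants. For $\tilde h=e^{2w}h$ one has \cite{BO,Besse}
\begin{equation}\label{eq:conf}
Q_{\tilde h}\vol_{\tilde h}=(Q_h+P_hw)\vol_h,\qquad \tilde s=e^{-2w}\big(s-6\Delta w-6|dw|^2\big).
\end{equation}
We identify $H^4(B,\Z)$ with $\Z$, so that $p_1(\Lambda^2_+)=\nu(B)$. Recall also that $w_2(\Lambda^2_+)=w_2(B)$.

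The metric $h$ is \emph{anti-self-dual} if its self-dual Weyl curvature vanishes. This condition is conformally invariant, and it implies
\begin{equation}\label{eq:totalQ}
\int_BQ_h\vol_h=4\pi^2\nu(B).
\end{equation}
We quote two existence results.

\begin{teo}\label{teo:quoted}\leavevmode
\begin{enumerate}
\item \emph{(Taubes \cite{Tau92})} If $B_0$ is a closed oriented $4$-manifold, then $B_0\#\,m\CPb$ admits an anti-self-dual metric for all sufficiently large $m$.
\item \emph{(LeBrun-Maskit \cite{LM})} For every $m\geq5$, the connected sum $m\CPb$ admits an anti-self-dual metric of negative scalar curvature.
\end{enumerate}
\end{teo}

A connection is \emph{anti-self-dual} if the self-dual part $F^+$ of its curvature vanishes. This is again a conformally invariant condition. For a connection $A$ on an $\SU(2)$-bundle $E$ we write
\[
\cw(A):=\tr_{\C^2}(F_A\w F_A),\qquad\text{so that}\qquad\int_B\cw(A)=8\pi^2c_2(E).
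\]
We call $c_2(E)$ the \emph{charge}. If $A$ is anti-self-dual then $\cw(A)=|F_A|^2\vol_h$.

Two $\SU(2)$-connections $A_1,A_2$ on bundles $E_1,E_2$ induce a connection on the spin Euclidean bundle $V$ of rank $4$ with $V\otimes\C=E_1\otimes E_2$. Writing $F_V$ for its curvature, we have
\begin{equation}\label{eq:rank4}
\tr(F_V\w F_V)=2\cw(A_1)+2\cw(A_2),\qquad p_1(V)=-2c_2(E_1)-2c_2(E_2).
\end{equation}

\section{Integrable \texorpdfstring{$\rG_2$}{G2}-structures on \texorpdfstring{$\SO(3)$}{SO(3)}-bundles}\label{sec:ansatz}

\subsection{The ansatz}

Let $(B,h)$ be a closed anti-self-dual $4$-manifold. Let $\pi:M\to B$ be the principal $\SO(3)$-bundle of all triples
\[
\omega_1=e^{12}+e^{34},\qquad\omega_2=e^{13}+e^{42},\qquad\omega_3=e^{14}+e^{23},
\]
where $e^1,\dots,e^4$ is an oriented orthonormal co-frame. This is the frame bundle of $\Lambda^2_+$, and its isomorphism class does not depend on $h$. We view the $\omega_i$ as global $2$-forms on $M$ and omit pullbacks of forms from the notation.

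Let $\eta=(\eta_1,\eta_2,\eta_3)$ be the Levi-Civita connection form on $M$, with curvature $F=(F_1,F_2,F_3)$. Put $\hat\eta=(\eta_{23},\eta_{31},\eta_{12})$. The structure equations are
\begin{equation}\label{eq:str}
d\eta=F-\hat\eta,\qquad d\omega=-\eta\times\omega,\qquad dF=-\eta\times F,
\end{equation}
where $(\eta\times\beta)_1=\eta_2\w\beta_3-\eta_3\w\beta_2$, and so on cyclically. Since $h$ is anti-self-dual, the decomposition of the curvature tensor \cite{AHS,Besse} gives
\begin{equation}\label{eq:curv}
F_i^+=-\frac{s}{12}\,\omega_i,\qquad\sum F_i\w F_i=\Big(\frac{s^2}{24}-\frac12|\mathrm{Ric}_0|^2\Big)\vol_h.
\end{equation}
In particular, $F_i\w\omega_j=-\frac s6\delta_{ij}\vol_h$ and $*F_i=-F_i-\frac s6\omega_i$. For $\beta=\omega$ and for $\beta=F$, equations \eqref{eq:str} yield
\begin{equation}\label{eq:d}
d\Big(\sum\eta_i\w\beta_i\Big)=\sum F_i\w\beta_i+\sum\hat\eta_i\w\beta_i,\qquad d\eta_{123}=\sum\hat\eta_i\w F_i.
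\end{equation}

Given a positive function $u$ on $B$, we define a $\rG_2$-structure on $M$ by
\begin{equation}\label{eq:phi}
\varphi=\eta_{123}-u\sum\eta_i\w\omega_i.
\end{equation}
Its metric, volume form and dual $4$-form are
\begin{equation}\label{eq:psi}
g_\varphi=\sum\eta_i^2+uh,\qquad\vol_\varphi=u^2\eta_{123}\w\vol_h,\qquad\psi=u^2\vol_h-u\sum\hat\eta_i\w\omega_i.
\end{equation}
First we compute its torsion.

\begin{pro}\label{pro:torsion}
The $\rG_2$-structure \eqref{eq:phi} satisfies \eqref{het1} with $4\tau_1=d\log u$. Moreover,
\[
7\tau_0=6+\frac su,\qquad T_\varphi=\Big(1-\frac{s}{3u}\Big)\eta_{123}+\sum\eta_i\w F_i-*du.
\]
\end{pro}

\begin{proof}
By \eqref{eq:d} we have $\sum\hat\eta_i\w\omega_i=d(\sum\eta_i\w\omega_i)+\frac s2\vol_h$, so this form is closed. Hence
\[
d\psi=-du\w\sum\hat\eta_i\w\omega_i=d\log u\w\psi.
\]
Using \eqref{eq:d} again,
\begin{equation}\label{eq:dphi}
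d\varphi-4\tau_1\w\varphi=\sum\hat\eta_i\w(F_i-u\omega_i)+\frac{su}{2}\vol_h-d\log u\w\eta_{123}.
\end{equation}
Wedging with $\varphi$ gives $d\varphi\w\varphi=(6u^2+su)\,\eta_{123}\w\vol_h$, which is the formula for $\tau_0$.

For a horizontal $2$-form $\beta$ and a horizontal $1$-form $\gamma$, we have $\star(\hat\eta_i\w\beta)=\eta_i\w*\beta$ and $\star(\gamma\w\eta_{123})=-u\,{*\gamma}$. Thus the Hodge dual of \eqref{eq:dphi} is
\[
-\sum\eta_i\w F_i-\Big(u+\frac s6\Big)\sum\eta_i\w\omega_i+\frac{s}{2u}\eta_{123}+*du.
\]
By \eqref{eq:T}, we obtain $T_\varphi$ by subtracting this from $(1+\frac{s}{6u})\varphi$.
\end{proof}

We now turn to the instanton condition. Let $Y_1,Y_2,Y_3$ be the standard basis of $\mathfrak{so}(3)$, so that $[Y_1,Y_2]=Y_3$ cyclically and $\tr(Y_iY_j)=-2\delta_{ij}$. Following \cite[\S3.1]{dBFM}, we define a connection on the trivial bundle $M\times\R^3$ by
\[
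\Theta_t:=t\sum\eta_iY_i,\qquad t\in\R\setminus\{0,1\}.
\]
In the notation of \cite{dBFM}, its matrix of structure constants is $\mathbf C=t\,\mathrm{Id}$. By \eqref{eq:str}, its curvature is
\begin{equation}\label{eq:Ft}
F_{\Theta_t}=\sum\big(tF_i+t(t-1)\hat\eta_i\big)Y_i.
\end{equation}

\begin{pro}\label{pro:instanton}
The pullback of any anti-self-dual connection on $B$ is a $\rG_2$-instanton for \eqref{eq:phi}. The connection $\Theta_t$ is a $\rG_2$-instanton if and only if
\begin{equation}\label{eq:u}
u=\frac{s}{6(1-t)}.
\end{equation}
\end{pro}

\begin{proof}
An anti-self-dual $2$-form has zero wedge product with $\vol_h$ and with each $\omega_i$, and hence with $\psi$. For the second claim, \eqref{eq:curv} and \eqref{eq:psi} give
\[
\big(tF_i+t(t-1)\hat\eta_i\big)\w\psi=tu\Big(\frac s6+(t-1)u\Big)\hat\eta_i\w\vol_h.\qedhere
\]
\end{proof}

With this choice of $u$, the Bianchi identity descends to the base:

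\begin{pro}\label{pro:bianchi}
Suppose that $(1-t)s>0$ and define $u$ by \eqref{eq:u}. Then $\tau_0=\frac67(2-t)$, the form $T_\varphi$ vanishes nowhere, and
\begin{equation}\label{eq:key}
2t(t-1)\,dT_\varphi=-\tr(F_{\Theta_t}\w F_{\Theta_t})-2t\,Q_h\vol_h.
\end{equation}
\end{pro}

\begin{proof}
Since $s/u=6(1-t)$, Proposition \ref{pro:torsion} gives the value of $\tau_0$ and
\[
T_\varphi=(2t-1)\eta_{123}+\sum\eta_i\w F_i-*du.
\]
This form vanishes nowhere because $F_i^+\neq0$. From \eqref{eq:d} and \eqref{eq:Ft} we get
\begin{align*}
dT_\varphi&=2t\sum\hat\eta_i\w F_i+\sum F_i\w F_i-(\Delta u)\vol_h,\\
\tr(F_{\Theta_t}\w F_{\Theta_t})&=-4t^2(t-1)\sum\hat\eta_i\w F_i-2t^2\sum F_i\w F_i.
\end{align*}
Therefore
\[
2t(t-1)\,dT_\varphi+\tr(F_{\Theta_t}\w F_{\Theta_t})=-2t\Big(\sum F_i\w F_i+(t-1)(\Delta u)\vol_h\Big).
\]
Now $(t-1)u=-s/6$, so the bracket equals $Q_h\vol_h$ by \eqref{eq:Q} and \eqref{eq:curv}.
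\end{proof}

\begin{ex}
Suppose that $h$ is Einstein with $s=48$, so that $M$ is $3$-Sasakian. For $t=-1$ we have $u=4$ and $Q_h=96$. With $\eta_i=-2e^{4+i}$, the form $-\frac18\varphi$ is the $\rG_2$-structure $\widehat\varphi_{ts}$ of \cite[\S3.3]{dBFM}, and \eqref{eq:key} becomes
\[
dT_{\widehat\varphi_{ts}}=-\tfrac1{16}\tr(F_{\Theta_{-1}}\w F_{\Theta_{-1}})+6\,\omega_1\w\omega_1.
\]
This is the identity found there.
\end{ex}

\subsection{Topology of the total space}

In \eqref{eq:key}, the connection $\Theta_t$ has the sign of the tangent bundle term in \eqref{het3} whenever $t(t-1)>0$. The second part of the next proposition lets us place it on $TM$, together with a connection of arbitrarily large charge.

\begin{pro}\label{pro:top}\leavevmode
\begin{enumerate}
\item We have $b_2(M)=b_2(B)$. If $B$ has a $\CPb$ summand, then $\pi_1(M)\cong\pi_1(B)$.
\item Let $W\to B$ be a spin bundle of rank $4$ with $p_1(W)=-2k$, where $k+\chi+3\sigma$ is a multiple of $\nu(B)$. Then $TM\cong\R^3\oplus\pi^*W$.
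\end{enumerate}
\end{pro}

\begin{proof}
The fibre is a rational homology $3$-sphere, so $b_2(M)=b_2(B)$. In the exact sequence
\begin{equation}\label{eq:homotopy}
\pi_2(M)\to\pi_2(B)\to\pi_1(\SO(3))\to\pi_1(M)\to\pi_1(B)\to1,
\end{equation}
the second map is evaluation of $w_2(\Lambda^2_+)=w_2(B)$. It is onto if $B$ contains a sphere of self-intersection $-1$. This proves the first part.

We have $\pi_3(\Spin(7))=\Z$, and $\pi_i(\Spin(7))=0$ for all other $i\leq6$ \cite{Mim}. Hence the map $\frac{p_1}{2}:B\Spin(7)\to K(\Z,4)$ is $8$-connected, and spin bundles of rank $7$ over $M$ are classified by $\frac{p_1}{2}\in H^4(M,\Z)$.

Since $\pi^*\Lambda^2_+$ is trivial, $TM\cong\pi^*(TB\oplus\Lambda^2_+)$ and $\pi^*$ annihilates $p_1(\Lambda^2_+)=\nu(B)\in H^4(B,\Z)$. The bundles $TB\oplus\Lambda^2_+$ and $\R^3\oplus W$ over $B$ are spin, and their classes $\frac{p_1}{2}$ are $\chi+3\sigma$ and $-k$. These differ by a multiple of $\nu(B)$, so the pullbacks of the two bundles are isomorphic.
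\end{proof}

\section{Anti-self-dual connections of large charge}\label{sec:inst}

In this section $(B,h)$ is any closed oriented Riemannian $4$-manifold. We construct anti-self-dual connections whose energy is spread evenly over $B$, with density of order $L^4\gg1$. Moving such a connection along a vector field of size $L^{-4}$ changes its Chern-Weil form by an amount of order one in the weak sense. On the other hand, it disturbs the anti-self-duality equation very little.

\subsection{Rapidly decaying instantons on \texorpdfstring{$\R^4$}{R4}}

Our building blocks decay so quickly that rough estimates will suffice to glue them.

\begin{pro}\label{pro:model}
There are an integer $q\geq1$ and anti-self-dual $\SU(2)$-connections $I_q,I_{q+1}$ on $\R^4$ with the following properties, for $l\in\{q,q+1\}$.
\begin{enumerate}
\item Over $\{|x|\geq1\}$ there is a trivialisation, with relative Chern number $l$, in which $|\partial^jI_l|\leq C_j|x|^{-16-j}$ for all $j\geq0$.
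\item The adjoint bundle has no non-zero $I_l$-parallel section over the open unit ball.
\end{enumerate}
\end{pro}

\begin{proof}
We use the ansatz of Jackiw, Nohl and Rebbi \cite{JNR}. Given distinct points $y_0,\dots,y_l\in\R^4$ and weights $\lambda_i>0$, put $\phi(x)=\sum\lambda_i|x-y_i|^{-2}$. A fixed linear expression in $d\log\phi$, with constant coefficients, is then an anti-self-dual connection form on $\R^4\setminus\{y_i\}$. It extends to a smooth connection of charge $l$ over $S^4$.

Let $\mathcal P$ be the space of functions on $S^3$ which have mean zero and are restrictions of polynomials of degree at most $14$. Let $\mathrm{ev}:S^3\to\mathcal P^*$ be the evaluation map. Every non-zero element of $\mathcal P$ changes sign, so $0$ lies in the interior of the convex hull of $\mathrm{ev}(S^3)$. The same is then true for some finite subset of $S^3$, say with $q+1$ points, and for any larger finite subset. Thus, for $l=q$ and for $l=q+1$, there are distinct $y_0,\dots,y_l\in S^3$ and $\lambda_i>0$ with
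\[
\sum\lambda_i=1,\qquad\sum\lambda_i\,\mathrm{ev}(y_i)=0.
\]

For $|y|=1$, the term of degree $j$ in the Taylor series of $|x-y|^{-2}=(1-2x\cdot y+|x|^2)^{-1}$ at $x=0$ is a polynomial of degree at most $j$ in $y$. The mean of $|x-y|^{-2}$ over $y\in S^3$ is a radial harmonic function on the unit ball, so it equals $1$. Hence $\phi=1+O(|x|^{15})$, and the connection form is smooth and $O(|x|^{14})$ near $0$. Pulling back by an orientation preserving inversion centred at $0$ gives a connection on $\R^4$ with the required decay for large $|x|$.

The spaces of parallel sections of the adjoint bundle over the balls $\{|x|<r\}$ are finite dimensional and decrease with $r$. If none of them were zero, there would be a parallel section $\xi\neq0$ over $\R^4$. The curvature would then be $\beta\otimes\xi$, with $\beta$ a closed anti-self-dual form in $L^2$. Such a form has harmonic coefficients and so vanishes, which contradicts $l>0$. After a dilation, both properties hold.
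\end{proof}

\subsection{Evenly spread connections and their displacements}

\begin{pro}\label{pro:gas}
For every sufficiently large integer $k$, there are an anti-self-dual $\SU(2)$-connection $A_k$ of charge $k$ on $B$ and a number $L_k>0$ such that the functions $\rho_k$ defined by $\cw(A_k)=L_k^4\rho_k\vol_h$ have the following properties.
\begin{enumerate}
\item The $\rho_k$ are uniformly bounded, and every weak-$*$ limit point of $(\rho_k)$ in $L^\infty(B)$ is bounded below by a positive constant.
\item Let $\mathcal X$ be a compact subset of a finite dimensional space of smooth vector fields. For large $k$ and all $X\in\mathcal X$, there are an anti-self-dual connection $A_k^X$ of charge $k$ and a smooth vector field $\mathcal E_k(X)$ such that
\begin{equation}\label{eq:displace}
\cw(A_k^X)-\cw(A_k)=\dv\big(\rho_kX+\mathcal E_k(X)\big)\vol_h.
\end{equation}
The maps $\mathcal E_k:\mathcal X\to C^0(B,TB)$ are continuous and tend to zero uniformly as $k\to\infty$.
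\end{enumerate}
\end{pro}

\begin{proof}
Let $D$ be a large number, to be fixed in Step 3. We always take $k$ large in terms of $D$. In Steps 1 to 3, the letters $C,c$ denote positive constants which are independent of both $D$ and $k$.

\smallskip
\noindent\textbf{Step 1: an approximate solution.}
Let $n=\lfloor k/q\rfloor$. Choose $p_1,\dots,p_n\in B$ successively, each at maximal distance from the previous ones. Let $r_n$ be the maximal distance of a point of $B$ from $\{p_1,\dots,p_n\}$. The mutual distances of the $p_i$ are at least $r_n$, so $r_n\to0$ as $k\to\infty$. Put
\[
L=L_k:=4D/r_n,\qquad h_k:=L^2h.
\]
Unless stated otherwise, all norms and all balls $U(x,r)$ in this proof refer to $h_k$.

By scale invariance, $\vol\,U(x,r)\leq Cr^4$ for all $r>0$. In oriented normal coordinates on $U(p_i,5D)$, the metric $h_k$ converges smoothly to the Euclidean metric as $k\to\infty$, uniformly in $i$. The balls $U(p_i,2D)$ are disjoint and the balls $U(p_i,5D)$ cover $B$. Comparing volumes shows that this cover has multiplicity at most $C$.

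We place $I_{q+1}$ on $k-nq$ of the balls $U(p_i,2D)$ and $I_q$ on the others. In the trivialisation of Proposition \ref{pro:model}, we multiply the connection form by $\kappa(|x|/D)$, where $\kappa$ is a fixed cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[\frac32,\infty)$. Extending by the product connection, we obtain a connection $A^0$ of charge $k$ on $B$.

On every ball of radius $1$, there are coordinates and a trivialisation in which the metric is close to the Euclidean one, and in which each derivative of the metric and of $A^0$ is bounded independently of $D$ and $k$. Let $\|\cdot\|_j$ denote the $C^{j,1/2}$ norm defined by $h_k$ and $A^0$. The product estimates and the interior Schauder estimates for these norms therefore hold with uniform constants. The cut-off contributes $O(D^{-17})$ to $F_{A^0}^+$, while the contribution of the metric tends to zero as $k\to\infty$. Hence
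\begin{equation}\label{eq:error}
\|F_{A^0}^+\|_0\leq CD^{-17}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the linear estimate.}
Write $d^+=d^+_{A^0}$, let $d^*$ be its formal adjoint, and put $\Box=d^+d^*$. Let $\xi$ be a self-dual $2$-form with values in the adjoint bundle. The second property in Proposition \ref{pro:model} and Rellich's theorem give
\[
\int_{U(p_i,1)}|\xi|^2\leq C\int_{U(p_i,1)}|\nabla_{A^0}\xi|^2.
\]
This holds first for the Euclidean metric, and then for $h_k$ by absorbing the small error.

Next, for $R\geq1$ and a Lipschitz function $f$ on $\R^4$, we have
\[
\int_{|x|<R}f^2\leq CR^4\Big(\int_{|x|<1}f^2+\int_{|x|<R}|df|^2\Big).
\]
Indeed, for $\frac12\leq r'\leq1\leq r\leq R$ and $y\in S^3$, the Cauchy-Schwarz inequality gives
\[
|f(ry)-f(r'y)|^2\leq2\int_0^R|df(\varrho y)|^2\varrho^3\,d\varrho,
\]
and it remains to integrate over $y$, $r'$ and $r$. We apply this to $f=|\xi|$ on each $U(p_i,5D)$, use Kato's inequality and sum over $i$. The result is
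\[
\|\xi\|_{L^2}^2\leq CD^4\|\nabla_{A^0}\xi\|^2_{L^2}.
\]

The Weitzenb\"ock formula \cite{DK} reads $2\Box=\nabla_{A^0}^*\nabla_{A^0}+\mathcal W$. The endomorphism $\mathcal W$ is linear in the curvature of $h_k$ and in $F_{A^0}^+$, and it does not involve $F_{A^0}^-$. Thus $|\mathcal W|\leq CD^{-17}$, and for large $D$ we get
\begin{equation}\label{eq:gap}
\|d^*\xi\|_{L^2}\geq\mu\|\xi\|_{L^2},\qquad\text{where }\mu=cD^{-2}\leq1.
\end{equation}
In particular, $\Box$ is invertible.

To obtain a pointwise bound, fix $x\in B$ and let $e=\exp(-\frac\mu2\operatorname{dist}(x,\cdot))$. Then $|de|\leq\frac\mu2e$, and the volume bound gives $\|e\|_{L^2}\leq C\mu^{-2}$. Applying \eqref{eq:gap} to $e\xi$, we find
\[
\langle\Box\xi,e^2\xi\rangle_{L^2}=\|d^*(e\xi)\|_{L^2}^2-\|\operatorname{grad}e\ip\xi\|^2_{L^2}\geq\tfrac34\mu^2\|e\xi\|_{L^2}^2.
\]
It follows that
\[
\|\xi\|_{L^2(U(x,1))}\leq C\|e\xi\|_{L^2}\leq C\mu^{-2}\|e\,\Box\xi\|_{L^2}\leq C\mu^{-4}\|\Box\xi\|_0.
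\]
As $x$ is arbitrary, the Schauder estimates yield $\|\xi\|_2\leq CD^8\|\Box\xi\|_0$. So $G:=d^*\Box^{-1}$ is a right inverse of $d^+$ with
\begin{equation}\label{eq:G}
\|G\zeta\|_1\leq CD^8\|\zeta\|_0.
\end{equation}

\smallskip
\noindent\textbf{Step 3: the connections $A_k$.}
Let $b$ be a smooth $1$-form with values in the adjoint bundle. The connection $A^0+b+G\zeta$ is anti-self-dual if and only if
\begin{equation}\label{eq:fixed}
\zeta=-F^+_{A^0+b}-\big(b\w G\zeta+G\zeta\w b+G\zeta\w G\zeta\big)^+.
\end{equation}
By \eqref{eq:G}, there is a constant $c_0>0$, independent of $D$ and $k$, with the following property. If
\begin{equation}\label{eq:small}
\|b\|_1\leq c_0D^{-8}\qquad\text{and}\qquad\|F^+_{A^0+b}\|_0\leq c_0D^{-16},
\end{equation}
then the right hand side of \eqref{eq:fixed} is a $\frac12$-contraction of the ball $\|\zeta\|_0\leq2c_0D^{-16}$. Its fixed point $\zeta(b)$ depends continuously on $b$ in the norm $\|\cdot\|_1$, and
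\begin{equation}\label{eq:corr}
\|G\zeta(b)\|_1\leq CD^8\|F^+_{A^0+b}\|_0.
\end{equation}
In terms of $\xi=\Box^{-1}\zeta$, equation \eqref{eq:fixed} is a semilinear elliptic equation. So $\zeta(b)$ is smooth by bootstrapping.

For large $D$, \eqref{eq:error} shows that $b=0$ satisfies \eqref{eq:small}. Put
\[
a_k:=G\zeta(0),\qquad A_k:=A^0+a_k.
\]
Then $A_k$ is anti-self-dual and $\|a_k\|_1\leq CD^{-9}$. By Proposition \ref{pro:model}, the models are not flat on the unit ball. We can therefore fix $D$ so large that
\[
\|a_k\|_1\leq\tfrac12c_0D^{-8}\qquad\text{and}\qquad\int_{U(p_i,1)}|F_{A_k}|^2\vol_{h_k}\geq c\quad\text{for all }i.
\]
From now on constants may depend on $D$. The bootstrap bounds each norm $\|a_k\|_j$, and hence each $\|F_{A_k}\|_j$, independently of $k$. In particular $\rho_k=|F_{A_k}|^2_{h_k}$ is uniformly bounded.

Let $f\geq0$ be a continuous function on $B$. The balls $U(p_i,5D)$ cover $B$, their $h$-volumes are at most $CL^{-4}$, and their $h$-diameters tend to zero. Hence, for some $c'>0$ independent of $f$ and $k$,
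\[
\int_Bf\rho_k\vol_h\geq cL^{-4}\sum_i\inf_{U(p_i,5D)}f\geq c'\int_Bf\vol_h-o(1).
\]
Every weak-$*$ limit point of $(\rho_k)$ is thus at least $c'$. This proves the first assertion.

\smallskip
\noindent\textbf{Step 4: the displacement.}
All estimates below are uniform in $X\in\mathcal X$. Put $\tilde X=L^{-4}X$ and $\beta=\tilde X\ip F_{A_k}$. With respect to $h_k$, the $j$-th covariant derivative of $\tilde X$ is $O(L^{-3-j})$, so $\|\beta\|_1=O(L^{-3})$. Write $\nabla$ for the Levi-Civita connection coupled to $A_k$. The identity $d_{A_k}F_{A_k}=0$ gives
\[
d_{A_k}\beta=\nabla_{\tilde X}F_{A_k}+F_{A_k}(\nabla_{\cdot}\tilde X,\cdot)+F_{A_k}(\cdot,\nabla_{\cdot}\tilde X).
\]
The first term on the right is anti-self-dual, and the other two are $O(L^{-4})$. Therefore
\[
\|F^+_{A_k+\beta}\|_0=\|d^+_{A_k}\beta+(\beta\w\beta)^+\|_0=O(L^{-4}).
\]
For large $k$, the form $b=a_k+\beta$ thus satisfies \eqref{eq:small}. We obtain an anti-self-dual connection
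\[
A_k^X:=A_k+\gamma,\qquad\gamma:=\beta+G\zeta(b),
\]
which depends continuously on $X$. By \eqref{eq:corr} we have $\|\gamma-\beta\|_1=O(L^{-4})$.

By the Chern-Simons formula, $\cw(A_k^X)-\cw(A_k)$ is the exterior derivative of
\[
\tr_{\C^2}\Big(2\gamma\w F_{A_k}+\gamma\w d_{A_k}\gamma+\frac23\gamma\w\gamma\w\gamma\Big)=2\tr_{\C^2}(\beta\w F_{A_k})+O(L^{-4}).
\]
The main term equals $\tilde X\ip\cw(A_k)=\rho_kX\ip\vol_h$. We write the error term as $\mathcal E_k(X)\ip\vol_h$, so that \eqref{eq:displace} holds. A $3$-form of size $O(L^{-4})$ for $h_k$ has size $O(L^{-1})$ for $h$. Hence $|\mathcal E_k(X)|_h=O(L^{-1})$, which proves the second assertion.
\end{proof}

\subsection{Prescribing a difference of Chern-Weil forms}

We return to the fixed metric $h$ and write $P=P_h$. No assumption is made on the kernel of $P$.

\begin{teo}\label{teo:flex}
Let $f\in C^\infty(B)$ have integral zero and let $\varepsilon>0$. For every sufficiently large $k$, there are anti-self-dual $\SU(2)$-connections $A,A'$ of charge $k$ and a function $w\in C^\infty(B)$ such that
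\[
\cw(A)-\cw(A')=(f+Pw)\vol_h,\qquad\|w\|_{C^2}<\varepsilon.
\]
\end{teo}

\begin{proof}
It suffices to show that every infinite set of positive integers contains such a $k$. By Proposition \ref{pro:gas}, we can choose a sequence in the given set along which $\rho_k$ converges weak-$*$ to some $\rho\in L^\infty(B)$, and $\rho$ is bounded below by a positive constant. We take all limits along this sequence. Write $f=\dv Z$ for a smooth vector field $Z$.

Let $K$ be the space of functions in $\ker P$ with integral zero. It is finite dimensional, and
\[
(v,v')_\rho:=\int_B\rho\,\langle dv,dv'\rangle\vol_h
\]
is an inner product on it. For a vector field $Y$ in the Lebesgue space $L^8$, define $\Pi Y\in K$ by
\[
(\Pi Y,v)_\rho=\int_Bdv(Y)\vol_h\qquad\text{for all }v\in K.
\]
Then $\Pi(\rho\operatorname{grad}v)=v$ for $v\in K$. Moreover, $\dv Y$ annihilates $\ker P$ if and only if $\Pi Y=0$.

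Let $SY$ be the result of applying the Green operator of $P$ to $\dv Y$. Thus $PSY=\dv Y$ whenever $\Pi Y=0$. By elliptic regularity, $S$ maps smooth vector fields to smooth functions and is bounded from $L^8$ to $W^{3,8}\subset C^{2,1/2}$. Hence $S:L^8\to C^2$ is compact.

Choose smooth vector fields $Y_j$ converging to $Z/\rho$ in $L^8$, and put $Y_j'=Y_j-\operatorname{grad}\Pi(\rho Y_j-Z)$. Then $\Pi(\rho Y'_j-Z)=0$ and $\rho Y'_j-Z\to0$ in $L^8$. Taking $X_0=Y_j'$ for a large $j$, we have
\begin{equation}\label{eq:X0}
\Pi(\rho X_0-Z)=0,\qquad\|S(\rho X_0-Z)\|_{C^2}<\varepsilon.
\end{equation}

We now apply Proposition \ref{pro:gas} to the vector fields $X_v=X_0+\operatorname{grad}v$, where $v$ runs over the closed unit ball of $K$. Put
\[
Z_k(v):=\rho_kX_v+\mathcal E_k(X_v)-Z.
\]
By \eqref{eq:X0}, the continuous maps $v\mapsto v-\Pi Z_k(v)$ converge uniformly to zero. For large $k$, Brouwer's theorem provides a fixed point $v_k$. It satisfies $\Pi Z_k(v_k)=0$, and $v_k\to0$. (If $K=0$, we simply take $v_k=0$.) The function $w_k:=SZ_k(v_k)$ is smooth, and \eqref{eq:displace} gives
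\[
\cw\big(A_k^{X_{v_k}}\big)-\cw(A_k)=\dv\big(Z+Z_k(v_k)\big)\vol_h=(f+Pw_k)\vol_h.
\]
Finally, $Z_k(v_k)$ converges weakly in $L^8$ to $\rho X_0-Z$. Since $S$ is compact, $w_k$ converges in $C^2$ to $S(\rho X_0-Z)$. So $\|w_k\|_{C^2}<\varepsilon$ for large $k$, by \eqref{eq:X0}.
\end{proof}

\begin{cor}\label{cor:flex}
Let $\Omega$ be a smooth $4$-form on $B$ with $\int_B\Omega\in16\pi^2\Z$, and let $\varepsilon>0$. For every sufficiently large $k$, there are $\SU(2)\times\SU(2)$-bundles $V,W$ of rank $4$ with anti-self-dual connections, and a function $w\in C^\infty(B)$, such that
\[
\tr(F_V\w F_V)-\tr(F_W\w F_W)=\Omega+(Pw)\vol_h,\qquad p_1(W)=-2k,\qquad\|w\|_{C^2}<\varepsilon.
\]
\end{cor}

\begin{proof}
By Proposition \ref{pro:gas}, every large charge is realised by an anti-self-dual $\SU(2)$-connection. We can therefore fix two such connections $\hat A,\hat A'$ for which
\[
f\vol_h:=\tfrac12\Omega-\cw(\hat A)+\cw(\hat A')
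\]
has integral zero. Let $k'$ be the charge of $\hat A'$. Apply Theorem \ref{teo:flex} to $f$ and $\varepsilon/2$, with charge $k-k'$, to obtain $A$, $A'$ and a function $w'$. Let $V$ be induced by $(A,\hat A)$, let $W$ be induced by $(A',\hat A')$, and put $w=2w'$. The claim follows from \eqref{eq:rank4}.
\end{proof}

\section{Solutions to the heterotic system}\label{sec:sol}

\subsection{The \texorpdfstring{$\rG_2$}{G2} case}

\begin{proof}[Proof of Theorem \ref{teo:asd}]
Put $\Omega=-2t\,Q_{h_0}\vol_{h_0}$. By \eqref{eq:totalQ}, its integral is $-8\pi^2t\,\nu(B)$, which lies in $16\pi^2\Z$. We apply Corollary \ref{cor:flex} to $(B,h_0)$ and $\Omega$. Since $\nu(B)\neq0$, we may choose $k$ so that $k+\chi+3\sigma$ is a multiple of $\nu(B)$. Define
\[
h:=e^{-w/t}h_0.
\]
The metric $h$ is anti-self-dual, and the connections on $V$ and $W$ are anti-self-dual for $h$. By \eqref{eq:conf},
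\begin{equation}\label{eq:solved}
\tr(F_V\w F_V)-\tr(F_W\w F_W)=-2t\,Q_h\vol_h.
\end{equation}
If $\varepsilon$ was chosen small enough, then \eqref{eq:conf} also shows that the scalar curvature $s$ of $h$ satisfies $(1-t)s>0$.

Let $\varphi$ be the $\rG_2$-structure defined by $h$, \eqref{eq:phi} and \eqref{eq:u}. It satisfies \eqref{het1} by Proposition \ref{pro:torsion}. Let $A$ be the pullback connection on $\pi^*V$. By Proposition \ref{pro:top}, there is an isomorphism $TM\cong\R^3\oplus\pi^*W$, and by polar decomposition we may take it to be isometric for $g_\varphi$. Let $\nabla$ be the metric connection on $TM$ given by $\Theta_t$ on the first summand and by the pullback connection on the second.

Then \eqref{het2} holds by Proposition \ref{pro:instanton}. Combining \eqref{eq:key} and \eqref{eq:solved}, we find
\begin{align*}
2t(t-1)\,dT_\varphi&=\tr(F_V\w F_V)-\tr(F_W\w F_W)-\tr(F_{\Theta_t}\w F_{\Theta_t})\\
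&=\tr(F_A\w F_A)-\tr(R_\nabla\w R_\nabla).
\end{align*}
This is \eqref{het3} with $\alpha'=\frac{2}{t(t-1)}>0$. The remaining claims are part of Proposition \ref{pro:bianchi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:groups}]
Choose a closed oriented $4$-manifold $B_0$ with fundamental group $\Gamma$. After taking the connected sum with four copies of $\mathbb{CP}^2$, we may assume that $b_2^+(B_0)\geq4$. For all large $m$, Theorem \ref{teo:quoted} gives an anti-self-dual metric on $B=B_0\#\,m\CPb$, and $\nu(B)=\nu(B_0)-m$ is non-zero.

Using the first eigenfunction of the conformal Laplacian, we find a conformal metric $h_0$ whose scalar curvature $s_0$ is everywhere positive, identically zero, or everywhere negative. On self-dual $2$-forms, the Hodge Laplacian of an anti-self-dual metric is $\nabla^*\nabla+\frac{s_0}{3}$. If $s_0\geq0$, all harmonic self-dual forms would be parallel, and so $b_2^+(B)\leq3$. Hence $s_0<0$.

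Theorem \ref{teo:asd} with $t=2$ now gives a Minkowski solution on $M$. By Proposition \ref{pro:top}, we have $\pi_1(M)\cong\Gamma$ and $b_2(M)=b_2(B_0)+m$.

When $\Gamma$ is trivial, we can instead take $B=b\,\CPb$ with $b\geq5$. Then $\nu(B)=4-b\neq0$, and the second part of Theorem \ref{teo:quoted} provides $h_0$.
\end{proof}

\subsection{The \texorpdfstring{$\Spin(7)$}{Spin(7)} case}\label{sec:spin7}

Every $\Spin(7)$-structure $\Phi$ on an $8$-manifold is preserved by a unique connection with skew-symmetric torsion $T_\Phi$ \cite{Iva}. The \emph{heterotic $\Spin(7)$-system} \cite{FIUV} consists of three conditions: the Lee form $-\frac17\star(\star d\Phi\w\Phi)$ is exact, the $2$-forms $F_A$ and $R_\nabla$ lie in $\Lambda^2_{21}\cong\mathfrak{spin}(7)$, and \eqref{het3} holds with $T_\Phi$ in place of $T_\varphi$.

\begin{proof}[Proof of Theorem \ref{teo:spin7}]
Let $B=(b+1)\CPb$, with an anti-self-dual metric $h_0$ of negative scalar curvature. Let $x\in H^2(B,\Z)$ be a generator of the first summand, and let $\beta$ be the harmonic representative of $2\pi x$. Since $b_2^+(B)=0$, the form $\beta$ is anti-self-dual. The $4$-form
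\[
\Omega=-4Q_{h_0}\vol_{h_0}+4\beta\w\beta
\]
has integral $-16\pi^2(\nu(B)+1)$. Repeating the proof of Theorem \ref{teo:asd} with this $\Omega$ and $t=2$, we obtain $(\varphi,A,\nabla)$ on $M$ satisfying \eqref{het1}, \eqref{het2}, $\tau_0=0$ and
\begin{equation}\label{eq:spin7}
dT_\varphi+\beta\w\beta=\tfrac14\big(\tr(F_A\w F_A)-\tr(R_\nabla\w R_\nabla)\big).
\end{equation}

Let $N\to M$ be the pullback of the circle bundle over $B$ determined by $x$, with a connection form $\vartheta$ such that $d\vartheta=\beta$. Put $\Phi=\vartheta\w\varphi+\psi$. Then
\[
d\Phi=\beta\w\varphi-\vartheta\w(3\tau_1\w\varphi+\star\tau_3)+4\tau_1\w\psi,
\]
where $\star$ is the Hodge star of $M$. So the Lee form is a universal $\rG_2$-equivariant linear function of $(\beta,\tau_3,\tau_1)\in\Lambda^2_{14}\oplus\Lambda^3_{27}\oplus\Lambda^1_7$, with values in $\R\oplus\Lambda^1_7$. By Schur's lemma it is a constant multiple of $\tau_1$, and hence exact.

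Consider the metric connection on $N$ with torsion $T_\varphi+\vartheta\w\beta$. It makes $\vartheta$ parallel. On horizontal lifts of vector fields, it agrees with $\nabla^c$ in horizontal directions and acts through $\beta\in\mathfrak g_2$ in the vertical direction. Thus it preserves $\Phi$, and so
\[
T_\Phi=T_\varphi+\vartheta\w\beta.
\]
We pull back $A$ and $\nabla$ to $N$, and extend $\nabla$ trivially to the vertical line bundle. Both curvatures lie in $\Lambda^2_{14}\subset\Lambda^2_{21}$, and \eqref{eq:spin7} is the Bianchi identity with $\alpha'=1$.

It remains to determine the topology of $N$. The manifold $M$ is simply connected by Proposition \ref{pro:top}. The class $w_2(B)$ vanishes on the sum of the generating spheres of the first two summands, so this sum lifts to $\pi_2(M)$ by \eqref{eq:homotopy}. The Euler class of $N$ takes the value $\pm1$ on the lift. Hence $N$ is simply connected, and the Gysin sequence gives $b_2(N)=b_2(M)-1=b$.
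\end{proof}

\end{document}
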